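\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\cF{\mathcal F}
\newcommand\cR{\mathcal R}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cS{\mathcal S}
\newcommand\cV{\mathcal V}
\newcommand\fa{\mathfrak a}
\newcommand\fq{\mathfrak q}
\newcommand\so{\mathfrak{so}}
\newcommand\sG{\mathsf G}
\newcommand\bff{\mathbf f}
\newcommand\pt{\mathrm{pt}}
\newcommand\tW{\widetilde W}
\newcommand\tP{\widetilde\Phi}
\newcommand\no[1]{{:}\,#1\,{:}}

\title[HAE for Fano threefolds relative to a K3 surface]{Holomorphic anomaly equation for Fano threefolds relative to a K3 surface}
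\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove finite generation and a holomorphic anomaly equation for the Gromov--Witten theory of a smooth Fano threefold $X$ relative to a smooth anticanonical K3 surface. The results hold for every such pair, in all genera, for all contact orders and all relative insertions.

For $X=\PP^2\times\PP^1$, curves in the fibres and maximal contact, we recover the equation of Bousseau--Fan--Guo--Wu for the derivatives of the potential of $(\PP^2,E)$. In general the equation has a loop term.

For $X=\PP^3$, the generating series are polynomials in one explicit series $G$, with coefficients quasimodular for $\Gamma_0(2)$. We compute the genus one series and show that $G$ cannot be omitted.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Log Calabi--Yau threefolds with smooth boundary}
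Let $X$ be a smooth complex Fano threefold and $\iota\colon D\hookrightarrow X$ a smooth anticanonical divisor, so that $D$ is a K3 surface. We use rational cohomology and write $\deg$ for the complex degree. On $H=H^*(D)$ we have the Poincar\'e and Mukai pairings
\[(\alpha,\alpha')=\int_D\alpha\alpha',\qquad \langle\alpha,\alpha'\rangle=(-1)^{\deg\alpha-1}(\alpha,\alpha').\]
We regard $H^2(X)$ as a subspace of $H$ and put $V=\Q1\oplus H^2(X)\oplus\Q\,\pt$. Classes orthogonal to $V$ are called primitive.

The moduli space of connected genus $g$ relative stable maps to $(X,D)$ of class $\beta$, with ordered contact orders $m_1,\dots,m_n$, has virtual dimension $n$. Inserting $\alpha_i\in H$ at the contact points gives invariants $N_{g,\beta}((m_1,\alpha_1),\dots,(m_n,\alpha_n))$.

Bousseau, Fan, Guo and Wu \cite{BFGW} proved finite generation and a holomorphic anomaly equation for the maximal contact $\lambda_g$-invariants of $\PP^2$ relative to a smooth cubic $E$. These are among the invariants above, with $X=\PP^2\times\PP^1$, $n=1$ and $\beta$ of degree zero over $\PP^1$. We remove all three restrictions. Three is also the largest dimension in which maximal contact invariants occur in every genus: in higher dimension the virtual dimension is negative for $g\geq3$.

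Let $\cF$ be the polynomial ring over $\Q[\hbar]$ in symbols $p_m(\alpha)$, with $m>0$, linear in $\alpha\in H$. Define a linear map $Z\colon\cF\to\Q[Q][[\hbar]]$ by
\[Z\Big(\prod_{i=1}^np_{m_i}(\alpha_i)\Big)=\sum_{\pi}\prod_{J\in\pi}\sum_{g,\beta}\hbar^{g-1+|J|}Q^\beta N_{g,\beta}\big((m_j,\alpha_j)_{j\in J}\big),\]
where $\pi$ runs over the set partitions of $\{1,\dots,n\}$.

The unstable terms are encoded as follows. For $m>0$, let $p_{-m}(\alpha)$ be the derivation of $\cF$ sending $p_{m'}(\alpha')$ to $-\hbar\delta_{m,m'}(\alpha,\alpha')/m$. For $b\in H^2(X)$, let $p_0(b)$ be a central symbol with
\[Z(p_0(b)F)=\hbar\Big(\nabla_b-\frac{c_2(X)\cdot b}{24}\Big)Z(F)\quad(F\in\cF),\qquad\nabla_bQ^\beta=(b\cdot\beta)Q^\beta.\]
Set
\[\varphi^\alpha=(\alpha,D)\frac{t^2}2+\sum_{m\neq0}p_m(\alpha)e^{mt},\qquad W^\alpha=\partial_t^{\deg\alpha}\varphi^\alpha,\qquad\Phi^b=\varphi^b+p_0(b).\]
Our generating series are the $Z(W^\alpha F)$ with $F\in\cF$. In them, one contact order is summed over and the others are prescribed by $F$, so they determine all the invariants. The maximal contact series are
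\[Z(W^\alpha)=\sum_g\hbar^gW_g^\alpha,\qquad Z(\Phi^b)=\sum_g\hbar^g\Phi^b_g.\]

\subsection{Finite generation for $(X,D)$}
The generators come from the genus zero theory of $X$. Write $\langle\cdots\rangle^X_g$ for descendent invariants summed against $Q^\beta$, and $\star$ for the small quantum product. Define $S(z)$ on $H^{\rm ev}(X)$ by
\[(S(z)c,c')_X=(c,c')_X+\Big\langle\frac c{z-\psi},c'\Big\rangle_0^X.\]
For $a\in V$ of degree $p$, choose $\tilde a\in H^{2p}(X)$ restricting to $a$, and put
\begin{equation}\label{eq:f}
f_a(y,z)=\sum_{m\in\Z}y^{-m-D/z}z^{1-p}\,\tilde a\prod_{j=0}^{m-1}(D+jz),\qquad I_a(y)=[z^0]\,S(z)f_a(y,z).
\end{equation}
For $m<0$ the product means $\prod_{j=m}^{-1}(D+jz)^{-1}$. The \emph{period vectors} $I_a$ do not depend on $\tilde a$. Their components lie in $\Q[Q][\log y]((y^{-1}))$.

The mirror map is
\[t(y)=-\log y+\sum_{m\geq2}(m-1)!\,\langle\pt\,\psi^{m-2}\rangle_0^X\,y^{-m}.\]
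Put $\Pi_a=-(I_a,y-D)_X$. We will see that $\Pi_\pt=dt/dy$. Define an $H^2(X)$-valued series $\tau$ by $(\tau,b)=\Pi_b/\Pi_\pt$. Writing ${}^+$ for the polynomial part in $z$, set
\[G_a=\langle f_a^+(y,\psi),f_\pt^+(y,\psi)\rangle_0^X\quad(a\in H^2(X)\oplus\Q\,\pt),\qquad G=G_\pt.\]

Let $K=\Q[Q,y,\det(y-D\star)^{-1}]$. Let $\cR$ be the $K$-algebra generated by $\Pi_\pt^{-1}$ and the components of the $I_a$. It is finitely generated over $\Q$. We will see that it is stable under $\partial_t=\Pi_\pt^{-1}\partial_y$ and contains $\partial_tG$. Let $\sG$ be an indeterminate, with $\partial_t\sG=\partial_tG$.

\begin{thm}\label{thm:fg}
Substitute $t=t(y)$. For all $\alpha\in H$ and $F\in\cF$ we have
\[Z(W^\alpha F)\in\cR[G][[\hbar]].\]
This series has a unique lift to $\cR[\sG][[\hbar]]$ annihilated by $\frac{\partial}{\partial\sG}-\frac\hbar2\partial_t^2$. Moreover $W_0^b=(\tau,b)$, and $\Phi_g^b\in\cR[G]$ for $g\geq1$.
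\end{thm}

\subsection{Holomorphic anomaly equation for $(X,D)$}
For $b\in H^2(D)$, define $\lambda_b\in\so(H,\langle\,,\rangle)$ by
\[\lambda_b(\pt)=b,\qquad\lambda_b(\gamma)=(b,\gamma)1\quad(\gamma\in H^2(D)),\qquad\lambda_b(1)=0.\]
For $b\in H^2(X)$, put $L_b=e^{-\tau}\lambda_be^{\tau}\in\so(V)\otimes\cR$, where $\tau$ acts by cup product. By Proposition \ref{prop:der}, there is a $K$-linear derivation $\partial_b$ from $\cR[\sG]$ to $\Q[Q][\log y]((y^{-1}))$ with
\[\partial_bI_a=I_{L_ba},\qquad\partial_b\sG=2G_{L_b\pt}.\]
It kills $\Pi_\pt$ and $\tau$, and plays the role of $\partial/\partial E_2$. We apply it to $Z(W^\alpha F)$ through the lift of Theorem \ref{thm:fg}.

Put $\tW^\alpha=W^\alpha-(\tau,\alpha)$ and $\tP^b=\Phi^b-\Phi_0^b$. Let $\{\epsilon_i\}$ and $\{\epsilon^i\}$ be homogeneous Mukai-dual bases of $H$, and write $\langle W,W\rangle=\sum_iW^{\epsilon_i}W^{\epsilon^i}$. Colons denote normal ordering, in which the derivations act first.

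\begin{thm}\label{thm:hae}
For all $b\in H^2(X)$, $\alpha\in H$ and $F\in\cF$,
\begin{equation}\label{eq:hae}
\partial_bZ(W^\alpha F)=Z\Big(\no{(b,\alpha)\big(\tfrac12\langle\tW,\tW\rangle-\hbar\big)-\tW^b\tW^\alpha-\tP^b\,\partial_tW^\alpha}\ F\Big).
\end{equation}
\end{thm}

For maximal contact, that is $F=1$ and $\alpha=\gamma\in H^2(X)$, the equation in genus $g\geq1$ reads
\begin{align*}
\partial_bW_g^\gamma={}&\sum_{\substack{g_1+g_2=g\\g_1,g_2>0}}\Big(\frac{(b,\gamma)}2\langle W_{g_1},W_{g_2}\rangle-W^b_{g_1}W^\gamma_{g_2}\Big)-\sum_{\substack{g_1+g_2=g\\g_1>0}}\Phi^b_{g_1}\partial_tW^\gamma_{g_2}\\
&-\delta_{g,1}(b,\gamma)-\nabla_b\partial_tW^\gamma_{g-1}+\sum_{\beta}\sum_{m,m'>0}Q^\beta e^{(m+m')t}N_{g-1,\beta}(m,m';\Theta_{m,m'}).
\end{align*}
The last sum is a loop term. It involves two contact points, of orders $m$ and $m'$, with insertion
\[\Theta_{m,m'}=\frac{(b,\gamma)}2\sum_im^{\deg\epsilon_i}m'^{\deg\epsilon^i}\epsilon_i\otimes\epsilon^i-m'(m+m')\,b\otimes\gamma.\]

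\subsection{Quasimodularity for $\PP^3$ relative to a quartic}
Let $X=\PP^3$, with hyperplane class $h$. Set $Q=1$, $q=y^{-4}$, $\theta=q\frac d{dq}$ and
\[\varpi=\sum_{d\geq0}\frac{(4d)!}{(d!)^4}q^d,\qquad B=\frac{\theta\varpi}\varpi,\qquad Y=(1-256q)^{-1/2}.\]
Write $\tau=\sigma h$ and $\fq=e^\sigma$. With $j_2=(\eta(\fq)/\eta(\fq^2))^{24}$, the classical uniformization of the mirror quartic (see \cite{LY}) is
\[q=\frac{j_2}{(j_2+64)^2},\qquad\varpi=2E_2(\fq^2)-E_2(\fq),\qquad\theta\sigma=\frac Y\varpi.\]
Thus $\cM=\Q(j_2)[\varpi^{\pm1},E_2]$ is a ring of meromorphic quasimodular forms for $\Gamma_0(2)$.

\begin{thm}\label{thm:P3}
If $F=\prod_ip_{m_i}(\alpha_i)$, then $y^{-\sum m_i}Z(\tW^\alpha F)\in\cM[G][[\hbar]]$. Also $\Phi^h_g\in\cM[G]$ for $g\geq1$. On $\cM$ we have $\partial_h=24\,\partial/\partial E_2$. The series $G=q+186q^2+\cdots$ is transcendental over $\cM$, and
\begin{gather*}
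\theta G=\varpi^2\Big(q(1+4B)^3+\frac{B^2(1-4B)}{16}\Big),\\
\Phi_1^h=Y\Big(\frac{Y^2-4}{12}-\frac{11}6B+\frac{8G}{\varpi^2}\Big)=-\frac14-\frac{140}3e^{4t}-8520\,e^{8t}-\cdots.
\end{gather*}
\end{thm}

So plain quasimodularity, which holds for $(\PP^2,E)$, already fails here in genus one.

\subsection{The case of del Pezzo surfaces}
Let $\Sigma$ be a del Pezzo surface with a smooth anticanonical curve $E$. Take $X=\Sigma\times\PP^1$, let $\omega\in H^2(X)$ be the class of a fibre over $\PP^1$, and set $Q^\beta=0$ whenever $\omega\cdot\beta>0$. Then $\Phi^\omega_g$ becomes
\begin{equation}\label{eq:dP}
\Phi_g=\delta_{g,0}(E\cdot E)\frac{t^2}2-\delta_{g,1}\frac{\chi(\Sigma)}{24}+\sum_{\beta\neq0}Q^\beta e^{(E\cdot\beta)t}\int_{[\overline{M}_g(\Sigma/E,\beta)]^{\rm vir}}(-1)^g\lambda_g.
\end{equation}

\begin{cor}\label{cor:dP}
For $g\geq1$, the series $\Phi_g$ lies in the algebra generated by the specializations of $K$, $\Pi_\pt^{-1}$, $I_\pt$ and $I_\omega$. The derivation $\partial_\omega$ is defined on this algebra, and
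\[\partial_\omega\Phi_g=-\sum_{\substack{g_1+g_2=g\\g_1,g_2>0}}\Phi_{g_1}\partial_t\Phi_{g_2}.\]
\end{cor}

For $\Sigma=\PP^2$ this is the case $n=1$ of \cite[Theorem 1.8]{BFGW}, and the cases $n\geq2$ follow by differentiation. We do not reprove their case $n=0$, which concerns a primitive of $\Phi_g$.

\subsection{Related work}
Since \cite{BFGW}, Brini and Schuler \cite{BS} have extended the anomaly equation to the refined theory of local $\PP^2$. The conifold gap has been proved for local $\PP^2$ by Brini \cite{Br} and for $(\PP^2,E)$ by X.~Li \cite{XLi}; see also \cite{FGZ}. All of these works concern surfaces. For a threefold relative to a K3 surface, the genus zero maximal contact series is known \cite{GGR,You}. We know of no earlier finite generation theorem or anomaly equation in higher genus. We do not address the conifold gap.

The proof uses the following earlier ideas.
\begin{itemize}
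\item Maulik and Pandharipande \cite{MP} traded relative conditions for descendents. We make the trade explicit using the operators of Okounkov and Pandharipande \cite{OP1,OP2}, transferred to $H^*(D)$ as in \cite{LQW}.
\item Period vectors and the formulas of Lemma \ref{lem:two} go back to Givental \cite{Giv2} and Milanov \cite{Mil}. We need no semisimplicity.
\item Viewing the anomaly as covariance under monodromy follows \cite{ABK}.
\item The symmetry in Section \ref{sec:sym} is the Looijenga--Lunts--Verbitsky action, in the form given in \cite{Ob}.
\item The modes of $W^\gamma$ turn out to have the form of the DDF operators of string theory \cite{DDF}. Equation \eqref{eq:hae} has the form of a Lorentz transformation in light-cone gauge \cite{GGRT}. As there, a correction term cancels because of the number $24$, which here is $\chi(D)$.
\end{itemize}

\subsection{Outline of the paper}
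Section \ref{sec:corr} compares the relative theory with the descendent theory of $X$. Theorems \ref{thm:fg} and \ref{thm:hae} are proved in Sections \ref{sec:fg} and \ref{sec:hae}. Section \ref{sec:ex} treats $\PP^3$ and del Pezzo surfaces.

\section{Higher genus relative-descendent correspondence}\label{sec:corr}

\subsection{Normally ordered symbols}
Put $x=e^{-t}$, and denote $\partial_t$ by a dot. Let $\fa_m(\alpha)=mp_m(\alpha)$ for $m\neq0$. For $m>0$ we have $[\fa_{-m}(\alpha),\fa_m(\alpha')]=\hbar m(\alpha,\alpha')$. Define $H$-valued operators $\fa_m$ by $(\fa_m,\alpha)=\fa_m(\alpha)$, and decompose by degree:
\[\fa(x)=\sum_{m\neq0}\fa_mx^{-m}=\fa^{(0)}+\fa^{(1)}+\fa^{(2)}\pt.\]
Then $\fa^{(0)}=\dot\varphi^{\pt}$ and $\fa^{(2)}=\dot\varphi^1$. Set
\[\Lambda=x+\fa^{(0)},\qquad r=\frac12\Big(1-\frac{\ddot\Lambda}{\dot\Lambda}\Big),\qquad T=\frac12\sum_{\deg\epsilon_i=1}W^{\epsilon_i}W^{\epsilon^i}-\varphi^1\dot\Lambda-\hbar.\]
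Equivalently, $T=\frac12\langle W,W\rangle-\hbar+xW^1$.

We identify a normally ordered operator with its symbol, a function of commuting variables $\fa_m(\alpha)$. The \emph{energy} of a monomial of $\cF$ is the sum of its indices. A product of annihilators whose indices sum to less than $-N$ kills all elements of energy at most $N$. We compute with symbols modulo such products, for arbitrary $N$.

Then almost all annihilators vanish and the others are nilpotent. So $y=\Lambda(x)$ has an inverse $x(y)$, a Laurent series in $y^{-1}$. We put $\mathbf t(y)=-\log x(y)$.

We use Lagrange's formula: if $\nu^*+\xi(\nu^*)=\nu$, then
\begin{equation}\label{eq:lag}
\sum_{k\geq0}\frac{(-\partial_\nu)^k}{k!}\big(\xi(\nu)^k\phi(\nu)\big)=\phi(\nu^*)\frac{d\nu^*}{d\nu}.
\end{equation}
In our applications $\xi$ is nilpotent modulo $O(y^{-1})$, so the sum converges.

\subsection{The equivariant cap}
First take a single family of variables $\fa_m$, $m>0$, with $\fa_{-m}=u^2m\,\partial/\partial\fa_m$. Put $\cS(w)=\frac{\sinh(uw/2)}{uw/2}$, and $(1+c)_j=\Gamma(1+c+j)/\Gamma(1+c)$ for $j\in\Z$. Define
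\[A(w)=\sum_{k\in\Z}A_kw^{k+1}=\sum_{j\in\Z}\frac{w^{j-1}\cS(w)^{sw+j-1}}{(1+sw)_j}\,\cV_j,\qquad\cV_j=[x^{-j}]\no{e^{w\cS(wx\partial_x)\fa(x)}}.\]

\begin{thm}[Okounkov--Pandharipande]\label{thm:OP}
For $k_i\geq0$, the series $e^{\fa_1/u^2}A_{k_1}\cdots A_{k_n}1$ generates the disconnected equivariant invariants of $(\PP^1,\infty)$ with insertions $\psi^{k_i}[0]$. Here $s$ is the tangent weight at $0$. The invariant of genus $g$ with ordered contact orders $\mu$ has weight $u^{2g-2+2n}\prod_j\fa_{\mu_j}/|\mathrm{Aut}\,\mu|$. Moreover
\[[A_k,A_l]=(-1)^lsu^2\delta_{k+l,-1}.\]
\end{thm}

These are the operator formula for the cap \cite[\S3]{OP2} and the commutation relation \cite[Theorem 1]{OP1}. We have written them in bosonic variables for the action on covectors, and restored $u$ by the dimension constraint.

For $k\leq0$, put $A_k^\sharp=(A_k-A_k|_{s=0})/s$.

\begin{lem}\label{lem:sharp}
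We have $A_0|_{s=0}=\fa_1+\sum_{m>0}\fa_m\fa_{-m}-u^2/24$. For $k,l\geq0$,
\[A_{-k}^\sharp1=0,\quad A_{-1-k}=sA^\sharp_{-1-k}+\delta_{k,1},\quad[A^\sharp_{-1-k},A_l]=(-1)^ku^2\delta_{k,l},\quad[A_0^\sharp,A_l]=u^2A_{l-1}.\]
\end{lem}

\begin{proof}
At $s=0$ the terms with $j<0$ vanish, and
\[A(w)=w^{-1}+w\Big(\fa_1+\sum_{m>0}\fa_m\fa_{-m}-\frac{u^2}{24}\Big)+O(w^2).\]
For any $s$ we have $A(w)1=w^{-1}+w(\fa_1-u^2/24)+O(w^2)$. Together with Theorem \ref{thm:OP}, this proves all but the last identity.

Write $A(w)=\sum_jc_j\cV_j$. Then $w\cS(w)c_{j-1}=(sw+j)c_j$. We also have $[\fa_1,\cV_j]=-u^2w\cS(w)\cV_{j+1}$ and $[\sum_{m>0}\fa_m\fa_{-m},\cV_j]=u^2j\cV_j$. Hence $[A_0|_{s=0},A(w)]=-u^2swA(w)$. Subtract this from $[A_0,A_l]=0$ and divide by $s$.
\end{proof}

Let $O$ be a scalar symbol with coefficients in $\Q[s,u^2]$. We define an operator $O(\alpha)$ on $\cF$ as $\int_D\alpha\cdot O$, after making the $\fa_m$ $H$-valued and substituting
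\[s=D,\qquad u^2=\hbar\,c_2(D)=24\hbar\,\pt.\]

Consider a connected Wick graph with $n$ vertices and $n-1+l$ edges. In the scalar theory its edges contribute $u^{2(n-1+l)}$. In the $H$-valued theory they contribute $\hbar^{n-1}(\hbar c_2(D))^l$, under a single integral $\int_D\alpha_1\cdots\alpha_n$. The reason is that each loop produces the self-intersection $c_2(D)$ of the diagonal. In particular
\[[O,O']=u^2O''\quad\text{implies}\quad[O(\alpha),O'(\alpha')]=\hbar\,O''(\alpha\alpha').\]
So Lemma \ref{lem:sharp} transfers to $\cF$, and the $A_k(\alpha)$ with $k\geq0$ commute.

\subsection{Degeneration}
Put $\EE(F)=Z(e^{p_1(1)/\hbar}F)$.

\begin{prop}\label{prop:deg}
The elements $\prod_iA_{k_i}(\alpha_i)1$ with $k_i\geq0$ span $\cF$ over $\Q[\hbar]$, and
\[\EE\Big(\prod_{i=1}^nA_{k_i}(\alpha_i)1\Big)=\sum_\pi\prod_{J\in\pi}\sum_g\hbar^{g-1+|J|}\big\langle(\psi^{k_j}\iota_*\alpha_j)_{j\in J}\big\rangle_g^X.\]
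\end{prop}

\begin{proof}
The operator $A_k(\alpha)$ equals $\fa_{k+1}(\alpha)/(k+1)!$ plus terms that raise the energy by at most $k$. This gives the first claim.

For the second, degenerate $X$ to the normal cone of $D$ and apply the degeneration formula \cite{JLi}. The bubble is $P=\PP(N_{D/X}\oplus\mathcal O)$, relative to $D_\infty$. The classes $\iota_*\alpha_i$ specialize to the other section, whose normal bundle is $N_{D/X}$.

Suppose a curve class of $P$ has nonzero projection to $D$. Then the holomorphic $2$-form of $D$ gives a surjective cosection of the obstruction sheaf, induced by
\[H^1(C,f^*T_P(-\log D_\infty))\to H^1(C,f^*T_D)\to H^1(C,\omega_C).\]
So the virtual class vanishes \cite{KL,MPT}.

For a fibre class, the connected moduli space is a bundle over $D$, with fibre the moduli space for $(\PP^1,\infty)$. The additional obstruction bundle is $H^1(\mathcal O_C)\otimes T_D$. Its Euler class is $c_2(D)^g$, by Mumford's relation and $c_1(D)=0$. Integration along the fibres is equivariant integration with $s=c_1(N_{D/X})=D$.

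Therefore the connected series of the bubble is obtained from that of $(\PP^1,\infty)$ by replacing $u^{2g-2+2n}$ with $\hbar^{n-1}(\hbar c_2(D))^g$ and integrating against $\prod\alpha_i$. By Theorem \ref{thm:OP} and the comparison of Wick graphs, the disconnected series is $e^{p_1(1)/\hbar}\prod_iA_{k_i}(\alpha_i)1$.

Finally, the factor $m$ in $\fa_m=mp_m$ is the multiplicity in the degeneration formula. The factor $\hbar$ per contact point in $Z$ accounts for the genus of the glued curve.
\end{proof}

\subsection{Resumming the descendents}
Let $\alpha\in H$ have degree $p$. Consider the series
\begin{equation}\label{eq:kernel}
\sum_{m\in\Z}y^{-m-s/z}z^{m-p}(1+s/z)_{m-1}=s^{-1}z^{1-p}e^{-y/z}+(\text{a power series in }s).
\end{equation}
For $\alpha\in V$, replacing $s^j$ by $D^{j+1}\tilde\alpha$ turns it into $f_\alpha$.

Define an operator $P_\alpha(y)$ by replacing $s^jz^k$ with $A_k(D^j\alpha)$ for $j\geq0$, and $s^{-1}z^k$ with $A_k^\sharp(\alpha)$. For $\alpha=b\in H^2(X)$ we also add $p_0(b)$. For $\alpha=1$ we discard the term $s^{-1}z$; it is constant in $y$, and only $\partial_yP_1$ will be used.

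\begin{prop}\label{prop:P}
Let $b\in H^2(X)$ and $\gamma\in H^2(D)$. As symbols, with the right sides evaluated at $t=\mathbf t(y)$,
\[P_\pt=t,\qquad P_b=\Phi^b,\qquad\partial_yP_\gamma=\frac{W^\gamma}{\dot\Lambda},\qquad\partial_yP_1=\frac{T+2\hbar\dot r}{\dot\Lambda}.\]
\end{prop}

\begin{proof}
We omit the summand $p_0(b)$. The substitution $z^k\mapsto A_k$ sends $f(z)$ to $[w^1]f(1/w)A(w)$. Keep $s$ as an indeterminate of degree one. Let $\mathrm{reg}$ mean discarding the polar part in $s$ and then putting $s=D$.

Only the part of degree $2-p$ contributes to $\int_D\alpha$. So we may rescale everything of degree $d$ by $w^{-d}$ and multiply the result by $w^{2-p}$. This replaces $sw$ by $s$, $\cS(w)$ by $1+\hbar\,\pt$, and $\cS(wx\partial_x)$ by $1+\hbar\,\pt\,\partial_t^2$. We obtain
\begin{multline*}
P_\alpha=\int_D\alpha\ \mathrm{reg}\sum_{m,j}y^{-m-s}\frac{(1+s)_{m-1}}{(1+s)_j}\\
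\times[w^{m-j}x^{-j}]\ e^{w\fa^{(0)}+\fa^{(1)}}\Big(1+\pt\big(w^{-1}\fa^{(2)}+\hbar w\ddot\fa^{(0)}+\hbar(s+j-1)\big)\Big).
\end{multline*}

For indeterminate $s$, the operator $\partial_y$ is invertible on $y^{-s}$ times Laurent series, and
\[y^{-m-s}\frac{(1+s)_{m-1}}{(1+s)_j}=(-\partial_y)^{m-j-1}y^{-j-1-s}.\]
So the double sum is evaluated by putting $x=y$, multiplying by $w^{-1}y^{-1-s}$, and reading $w$ as $-\partial_y$ placed on the left. Under this rule $s+j$ becomes $wx$. It combines with $w\ddot\fa^{(0)}$ to give $w\ddot\Lambda$.

By \eqref{eq:lag}, $e^{w\fa^{(0)}}\phi(y)y^{-1-s}$ is the value of $-\phi(x)e^{st}/\dot\Lambda$ at $t=\mathbf t(y)$. Hence
\[\partial_yP_\alpha=\int_D\alpha\ \mathrm{reg}\Big(1-\pt\big(\partial_y^{-1}\circ\fa^{(2)}+\hbar\,\partial_y\circ\ddot\Lambda+\hbar\big)\Big)\frac{e^{st+\fa^{(1)}}}{\dot\Lambda},\]
and $P_\alpha$ is obtained by applying $\partial_y^{-1}$ before $\mathrm{reg}$.

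Now use $\partial_y^{-1}(e^{(m+s)t}/\dot\Lambda)=e^{(m+s)t}/(m+s)$. For $p\geq1$ we get
\[P_\alpha=\int_D\alpha\ \mathrm{reg}\Big(\frac{e^{st}}s+\sum_{m\neq0}\frac{\fa_m^{(1)}e^{(m+s)t}}{m+s}\Big),\]
which gives the first three formulas. For $\alpha=1$ we get
\[\dot\Lambda\,\partial_yP_1=\tfrac12\int_D(tD+\fa^{(1)})^2-\varphi^1\dot\Lambda-\hbar\,\partial_t(\ddot\Lambda/\dot\Lambda)-\hbar=T+2\hbar\dot r.\qedhere\]
\end{proof}

\subsection{Reduction to divisor insertions}\label{sec:sym}

\begin{lem}\label{lem:red}
It suffices to prove Theorems \ref{thm:fg} and \ref{thm:hae} for $\alpha\in H^2(D)$, with $Z$ replaced by $\EE$ and with $\frac12\langle W,W\rangle-\hbar$ replaced by $T$.
\end{lem}

\begin{proof}
Give $p_m(\alpha)$ the weight $\deg\alpha-1$. By the dimension constraint, $Z$ vanishes in nonzero weight. Hence $\EE=Z$ in weights $\leq0$. For $\alpha\in H^2(D)$ the operators in both theorems have weight zero, so we may assume that $F$ has weight zero. The extra term $xW^1$ of $T$ has weight $-1$. So the two replacements change nothing.

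It remains to deduce the cases $\alpha=1$ and $\alpha=\pt$. Let $\so(H)$ act on $\cF$ by derivations, through its action on the argument of $\alpha\mapsto m^{\deg\alpha}p_m(\alpha)$. Choose a primitive $v$ with $(v,v)\neq0$, and let $e_v\in\so(H)$ be cup product with $v$.

Since $Dv=0$, Lemma \ref{lem:sharp} gives $A_0(v)=p_1(v)+\hbar e_v$. Since $\iota_*v=0$, Proposition \ref{prop:deg} gives
\[0=\EE(A_0(v)F)=\hbar\,Z\big(e_v(e^{p_1(1)/\hbar}F)\big).\]
Taking $F$ of weight $-1$ shows that $Z\circ e_v=0$.

We have $[e_v,\lambda_v]=(v,v)(\deg-1)$, so $e_v$ and $\lambda_v$ generate a copy of $\mathfrak{sl}_2$. It acts locally finitely on $\cF$. A highest weight vector of weight zero in a finite-dimensional representation is invariant. Thus $Z\circ L=0$ for all $L\in\mathfrak{sl}_2$.

Such an $L$ kills $H^2(X)$ and satisfies $[L,W^\alpha]=W^{L\alpha}$. It therefore commutes with $W^b$, $\Phi^b$ and $\no{\langle\tW,\tW\rangle}$. It follows that $Z(W^{L\alpha}F)=-Z(W^\alpha LF)$, and that the right side of \eqref{eq:hae} obeys the same rule. Finally, $e_vv=(v,v)\pt$ and $\lambda_vv=(v,v)1$.
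\end{proof}

\section{Finite generation for $(X,D)$}\label{sec:fg}

\subsection{Period vectors}
Write $Sf_a=\sum_kI_a^{(k)}z^k$, so that $I_a=I_a^{(0)}$. From \eqref{eq:f},
\[z\partial_yf_a=-f_a,\qquad(z\partial_z+y\partial_y+\deg-1)f_a=-Df_a/z.\]
The operator $S$ commutes with $z\partial_z+\nabla_D+\deg$ and satisfies $z\nabla_bS=b\star S-Sb$. Therefore
\begin{equation}\label{eq:ode}
I_a^{(k+1)}=-\partial_yI_a^{(k)},\qquad(y-D\star)I_a^{(k+1)}=(k-1+\deg)I_a^{(k)}.
\end{equation}
In particular $(y-D\star)\partial_yI_a=(1-\deg)I_a$. So $\cR$ is stable under $\partial_t$, and each $I_a^{(k)}$ with $k\geq0$ is $K$-linear in $I_a$.

The adjoint of $\deg$ is $3-\deg$. By \eqref{eq:ode}, $(I_a,(y-D\star)I_c)_X$ is then independent of $y$. It is homogeneous of degree zero, so it is also independent of $Q$. At $Q=0$ and $y=1$ we have $I_1=-1$, $I_b=b/(1-D)$ and $I_\pt=\pt$. Hence
\begin{equation}\label{eq:pair}
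(I_a,(y-D\star)I_c)_X=\langle a,c\rangle.
\end{equation}

\subsection{Correlators}

\begin{lem}\label{lem:wick}
Let each of $O_1,\dots,O_n$ be one of $P_\pt(y_i)$, $\partial P_b(y_i)$ or $A_k(\alpha)$, where $b\in H^2(X)$ and $k\geq0$. Allow also $O_1=P_b(y_1)$ or $O_1=\partial P_1(y_1)$. Let $\bff_i$ be the corresponding series: $f_\pt$, $\partial f_b$, $z^k\iota_*\alpha$, $f_b$ or $\partial f_1$. Then
\[\EE(O_1\cdots O_n1)=\sum_\pi\prod_{J\in\pi}\sum_g\hbar^{g-1+|J|}C_g(\bff_J).\]
If $2g-2+|J|>0$, then $C_g(\bff_J)$ is the ancestor invariant with insertions $(S\bff_j)^+(\bar\psi)$, $j\in J$. The unstable terms are
\[C_0(\bff)=\int_X[z^{-2}]S\bff,\qquad C_0(\bff_i,\bff_j)=\sum_{k\geq0}(-1)^k\big([z^{-1-k}]S\bff_i,[z^k]S\bff_j\big)_X\quad(i<j).\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:sharp}, a term $cz^{-1-k}$ of $\bff_i$ with $k\geq0$ acts as $A^\sharp_{-1-k}(\iota^*c)+\delta_{k,1}\int_Xc$. The first summand kills $1$, and its commutator with $A_l(\alpha)$ is $(-1)^k\hbar\,\delta_{k,l}(c,\iota_*\alpha)_X$.

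The nonnegative powers of $z$ act as operators $A_k(\alpha)$, except for the terms $A_0^\sharp(b)+p_0(b)$ and $-A_0^\sharp(1)$ in $O_1$. For $c\in\{b,1\}$ we have $[A_0^\sharp(c),A_l(\alpha)]=\hbar A_{l-1}(c\alpha)$ and $[A_{-1}(c\alpha),A_0(\alpha')]=\hbar\int_Xc\,\iota_*\alpha\,\iota_*\alpha'$. So these exceptional terms reproduce the divisor and string equations, including their degree zero terms. They thus act as the insertions $b$ and $-1$.

Proposition \ref{prop:deg} now gives the stated sum with $C_g(\bff_J)=\langle(\bff_j^+(\psi))_{j\in J}\rangle^X_g$, except that each of the two unstable terms has an extra summand. This summand is the displayed expression with $S$ replaced by the identity.

In the stable range, the ancestor--descendent relation \cite{KM,Giv1} converts descendent insertions $\bff^+$ into ancestor insertions $(S\bff)^+$. The formula for $C_0(\bff)$ follows from the string equation. The formula for $C_0(\bff_i,\bff_j)$ follows by taking residues, in the region $|w|>|z|$, in the identity \cite{Giv1}
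\[\Big\langle\frac c{z-\psi},\frac{c'}{w-\psi}\Big\rangle^X_0=\frac{(S(z)c,S(w)c')_X-(c,c')_X}{z+w}.\qedhere\]
\end{proof}

The same proof allows one factor $\partial P_v(y)$ with $v$ primitive. The only nonzero blocks containing it pair it with a later $A_k(\alpha)$, and they have $C_0=-(v,\alpha)y^k/k!$.

Put $U_{a,c}=\sum_{k\geq0}(-1)^k(I_a^{(-1-k)}(y_1),I_c^{(k)}(y_2))_X$.

\begin{lem}\label{lem:two}
In the region $|y_2|>|y_1|$,
\[\partial_{y_2}U_{a,c}=\frac{((y_1-D\star)I_a(y_1),I_c(y_2))_X}{y_2-y_1},\qquad(\partial_{y_1}+\partial_{y_2})U_{a,c}=-(I_a(y_1),I_c(y_2))_X.\]
\end{lem}

\begin{proof}
By \eqref{eq:ode}, $\partial_{y_2}U_{a,c}=\sum_{k\geq1}(-1)^k(I_a^{(-k)},I_c^{(k)})_X$. Likewise $-\partial_{y_1}U_{a,c}$ is the same sum over $k\geq0$. This gives the second formula.

Put $R_k=(I_a^{(-1-k)},(k-1+\deg)I_c^{(k)})_X$. Since $D\star$ is self-adjoint, \eqref{eq:ode} gives
\[(y_2-y_1)(I_a^{(-k)},I_c^{(k)})_X=R_{k-1}+R_k.\]
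The alternating sum telescopes to $-R_0=((\deg-2)I_a^{(-1)},I_c)_X=((y_1-D\star)I_a,I_c)_X$.
\end{proof}

We can now describe the blocks of Lemma \ref{lem:wick}. Below, $a,c\in V$.
\begin{enumerate}
\item[(a)] We have $C_0(f_\pt)=t(y)$. By \eqref{eq:ode} with $k=-1$, $C_0(\partial f_a)=\Pi_a$.
\item[(b)] The block $C_0(f_a,z^k\iota_*\alpha)$ is $K$-linear in $I_a$. Indeed, the coefficients of $\partial f_c(y_2)^+$, as a series in $y_2^{-1}$ and $\log y_2$, span $(\iota_*H)[z]$ by triangularity. Now expand the first formula of Lemma \ref{lem:two} in $y_2$.
\item[(c)] Take the genus zero block of $\partial f_a$ and $f_c$, in either order, and subtract the corresponding derivative of $\langle a,c\rangle\log(y_2-y_1)$. By Lemma \ref{lem:two} and \eqref{eq:pair}, the difference is regular at $y_1=y_2$, with value
\[\kappa(a,c)=((1-\deg)I_a,I_c)_X.\]
\item[(d)] If $a$ has no $H^0$ component, then the extra summand in $C_0(f_a,f_\pt)$ vanishes. So $U_{a,\pt}(y,y)=G_a$ and $\partial_yG_a=-(I_a,I_\pt)_X$.
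\item[(e)] A stable block is $K$-multilinear in the period vectors of its entries. It is a finite sum: the powers of $\bar\psi$ are bounded by $3g-3+|J|$, this bounds $D\cdot\beta$, and $D$ is ample.
\end{enumerate}
In each case the multilinear form does not depend on the indices $a,c$. Blocks that involve only operators $A_k(\alpha)$ lie in $\Q[Q]$.

\subsection{Proof of finite generation}
From now on $t=t(y)$ and $\xi=P_\pt(y)-t(y)$. For a sequence of series $M_k$, put
\[\cL[M_k]=\sum_{k\geq0}\frac{(-\partial_t)^k}{k!}\big(\Pi_\pt^{-1}M_k\big).\]
Then $\cL[kM_{k-1}]=-\partial_t\cL[M_k]$. Since $\mathbf t(y)=t+\xi$, formula \eqref{eq:lag} gives, for any symbol $\phi(t)$,
\begin{equation}\label{eq:L}
\cL\big[\xi^k\,(\phi/\dot\Lambda)(\mathbf t(y))\big]=\phi(t).
\end{equation}

Let $\gamma\in H^2(D)$. There are no contractions in the product $\partial P_\gamma\,\xi^k$. So Proposition \ref{prop:P} yields
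\begin{equation}\label{eq:W}
\EE(W^\gamma F)=\cL[M_k],\qquad M_k=\EE(\partial P_\gamma\,\xi^kF).
\end{equation}
The integrated form of Lagrange's formula likewise gives
\begin{equation}\label{eq:Phi}
\EE(\Phi^b)=\EE(P_b)+\sum_{k\geq1}\frac{(-1)^k}{k!}\partial_t^{k-1}\big(\Pi_\pt^{-1}\EE(\partial P_b\,\xi^k)\big).
\end{equation}

By Proposition \ref{prop:deg}, we may take $F=\prod_iA_{k_i}(\alpha_i)1$ and expand $M_k$ by Lemma \ref{lem:wick}. By (a), the genus zero singleton block of $\xi$ vanishes. So a block with $l$ copies of $\xi$ is $O(\hbar^{l/2})$, and $M_k=O(\hbar^{k/2})$. The sums \eqref{eq:W} and \eqref{eq:Phi} are therefore finite at each order in $\hbar$. At order zero they give $W_0^b=(\tau,b)$ and $\Phi_0^b=C_0(f_b)$.

By (a)--(e), every block of $M_k$ lies in $\cR$, except the genus zero block of two copies of $\xi$, which is $G$. In \eqref{eq:Phi}, the positive genus part of $\EE(P_b)$ is covered by (e). This proves the two membership statements.

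Replacing the block $G$ by $\sG$ defines a lift of $M_k$ with $\partial M_k/\partial\sG=\binom k2\hbar M_{k-2}$. So the lift of $\cL[M_k]$ is killed by $\frac\partial{\partial\sG}-\frac\hbar2\partial_t^2$. If two such lifts differed, the lowest coefficient in $\hbar$ of their difference would be independent of $\sG$ and would evaluate to zero, which is impossible. By Lemma \ref{lem:red}, Theorem \ref{thm:fg} follows.\qed

\section{Holomorphic anomaly equation for $(X,D)$}\label{sec:hae}

\subsection{The anomaly derivations}
We need one consequence of the classification of Fano threefolds \cite[Appendix]{CCGK}. At $Q=1$, the regularized quantum period $-y\Pi_\pt$ equals $\sum_my^{-m}\,\mathrm{CT}(\mathsf f^m)$, where $\mathrm{CT}$ is the constant term. Here $\mathsf f$ is a Laurent polynomial in three variables with nonnegative coefficients, whose Newton polytope contains $0$ in its interior.

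\begin{prop}\label{prop:der}
For each $L\in\so(V)$ there is a $K$-linear derivation $\delta_L$ of $\cR$ with $\delta_LI_a=I_{La}$.
\end{prop}

\begin{proof}
\emph{Step 1: the monodromy group.} Put $Q^\beta=e^{\ell\cdot\beta}$ with $\ell\in H^2(X,\C)$, and let $I_a^\ell=I_{e^\ell a}$. Since $f_{e^\ell a}^+=(e^{\ell/z}f_a)^+$, these vectors satisfy
\[(y-D\star)\partial_yI^\ell_a=(1-\deg)I^\ell_a,\qquad\nabla_bI^\ell_a=-b\star\partial_yI^\ell_a,\]
where $\nabla_b$ now differentiates in $\ell$. The point $y=\infty$ is a regular singularity. So the series converge, and they continue analytically over $\{\det(y-D\star)\neq0\}$.

By \eqref{eq:ode} with $k=-1$, they lie in the subbundle
\[\mathcal B=\{c:\ (y-D\star)c\text{ has no }H^4\text{ component}\}.\]
This bundle has rank $\dim V$, so they form a frame of it by \eqref{eq:pair}. Hence the monodromy acts on the index $a$ through a subgroup $\Gamma\subset O(V_\C)$. The loops in $Q$ act by $e^{2\pi in}$ with $n\in H^2(X,\Z)$. Thus the Zariski closure $\bar\Gamma$ contains $\{e^b:b\in H^2(X,\C)\}$. This group is the unipotent radical of the stabilizer of $\C\,\pt$.

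\emph{Step 2: some $\mathsf g\in\Gamma$ has $\langle\mathsf g\,\pt,\pt\rangle\neq0$.} Put $\ell=0$. In logarithmic coordinates, $\mathsf f$ is strictly convex and proper on $\mathbb R_{>0}^3$ (compare \cite{Gal}). Let $y_0$ be its minimum, and let $\mathsf v(y)$ be the Haar volume of $\{\mathsf f\leq y\}$. Then $\mathsf v$ is analytic for $y>y_0$, and $\mathsf v(y)\sim C(\log y)^3$ as $y\to\infty$, with $C>0$.

For $y>y_0$, the function $-\Pi_\pt$ is the average of $(y-\mathsf f)^{-1}$ over the compact torus through the minimum point. On this torus $\operatorname{Re}\mathsf f<y_0$, except at finitely many translates of the minimum point by symmetries of $\mathsf f$.

Choose Morse coordinates $\mathsf f=y_0+\sum w_i^2$. Let $\mu(\rho^2)$ be the angular integral of the Haar density at radius $\rho$, so that $\mathsf v'(y)=\frac12\sqrt{y-y_0}\,\mu(y-y_0)$. Locally the torus can be deformed to the imaginary $w$-space. Its local contribution is then a nonzero multiple of
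\[\int_0^\varepsilon\frac{\rho^2\mu(-\rho^2)\,d\rho}{y-y_0+\rho^2}=-\pi\mathsf v'(y)+(\text{a function holomorphic at }y_0).\]

So the loop $\mathsf g$ around $y_0$ adds a nonzero multiple of $\mathsf v'$ to $\Pi_\pt$. On the other hand, $\Pi_a=O(y^{-1}\log y)$ whenever $\langle a,\pt\rangle=0$. The growth of $\mathsf v$ therefore forces $\langle\mathsf g\,\pt,\pt\rangle\neq0$.

\emph{Step 3: conclusion.} The isotropic vector $\mathsf g\,\pt$ is a multiple of $e^b\cdot1$ for some $b$. So $e^{-b}\mathsf g\in\bar\Gamma$ carries $\C\,\pt$ to $\C1$. Hence $\bar\Gamma$ also contains the opposite unipotent radical, and so it contains $SO(V_\C)$.

The monodromy acts on $\C(Q,y)[\ell,I^\ell]$ by automorphisms over $\C(Q,y)$, through a subgroup of $O(V_\C)\times H^2(X,\C)$. The Zariski closure of this subgroup preserves the ideal of relations among the generators, so it acts as well. Its commutator subgroup contains $SO(V_\C)\times\{0\}$.

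Differentiating gives derivations with $\ell\mapsto0$ and $I_a^\ell\mapsto I^\ell_{La}$. Their $\C[\ell]$-linear combination attached to $e^{-\ell}Le^\ell$ sends $I_a$ to $I_{La}$. It extends to $\Pi_\pt^{-1}$ and preserves $\cR$.
\end{proof}

For $L\in\so(V)$, the class $L\pt$ has no $H^0$ component. We extend $\delta_L$ to $\cR[\sG]$, with values in series, by $\delta_L\sG=2G_{L\pt}$. By \eqref{eq:ode} and (d), $\delta_L$ commutes with $\partial_y$. Extending $\cR$-linearly in $L$, we set $\partial_b=\delta_{L_b}$.

\subsection{Two singular products}
The products $\partial P_1(y_1)\xi(y_2)^k$ and $P_b(y_1)\partial P_\gamma(y_2)$ have poles at $y_1=y_2$. We subtract from each contraction $\hbar$ times the pole specified in (c), and then put $y_1=y_2=y$. We denote the result by braces. The expectation of a braced product is given by Lemma \ref{lem:wick}, with the singular blocks replaced by $\kappa$.

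\begin{lem}\label{lem:sing}
For $b\in H^2(X)$ and $\gamma\in H^2(D)$,
\[\cL\big[\{\partial P_1\,\xi^k\}\big]=\no{T+\hbar\dot r},\qquad\cL\big[\{P_b\,\partial P_\gamma\}\xi^k\big]=\no{\Phi^bW^\gamma+\hbar(b,\gamma)r}.\]
\end{lem}

\begin{proof}
Put $x_i=x(y_i)$ and $t_i=\mathbf t(y_i)$, and use Proposition \ref{prop:P}. Each product admits at most one contraction.

In the first product, the term $\sum_{m>0}\fa_{-m}(1)x_1^m/m$ of $-\varphi^1$ acts on $t_2$, and $\partial t_2/\partial\fa_m(\pt)=-x_2^{-m}/\dot\Lambda(t_2)$. In the second, the term $-\sum_{m>0}\fa_{-m}(b)x_1^m/m$ of $\Phi^b$ acts on $W^\gamma(t_2)/\dot\Lambda(t_2)$. The contractions are $\hbar\mathsf C$ and $\hbar(b,\gamma)\mathsf C$ respectively, where
\[\mathsf C=-\frac1{\dot\Lambda(t_2)}\sum_{m>0}\Big(\frac{x_1}{x_2}\Big)^m=\frac1{(1-e^{t_1-t_2})\dot\Lambda(t_2)}.\]
Expanding in $t_2-t_1$, with $y_i=\Lambda(t_i)$, we find
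\[\mathsf C=\frac1{y_2-y_1}+\frac r{\dot\Lambda}+O(y_2-y_1).\]
Therefore
\[\{\partial P_1\,\xi^k\}=\no{\partial P_1\,\xi^k+k\hbar\,\xi^{k-1}r/\dot\Lambda},\qquad\{P_b\,\partial P_\gamma\}=\no{P_b\,\partial P_\gamma+\hbar(b,\gamma)r/\dot\Lambda}.\]
Now apply \eqref{eq:L}. The first expression gives $T+2\hbar\dot r-\hbar\dot r$, and the second gives the stated formula.
\end{proof}

\subsection{Proof of the holomorphic anomaly equation}
Let $L\in\so(V)$, extended by zero on primitive classes, and let $\gamma\in H^2(D)$. By skew-symmetry we can write
\[L\pt=b+c\,\pt,\qquad L\gamma=(b,\gamma)1+\gamma'+c'\pt,\]
with $b,\gamma'\in H^2(X)$ and $c,c'\in\Q$. Put $\eta=C_0(f_{L\pt})=\Phi_0^b+ct$.

Apply $\delta_L$ to the expansion of $M_k$. By (a)--(e), it acts on each block by applying $L$ to one index at a time. Hence
\begin{equation}\label{eq:dM}
\delta_LM_k=\EE\big(\{\partial P_{L\gamma}\,\xi^k\}F\big)+k\,\EE\big(\{(P_{L\pt}-\eta)\partial P_\gamma\}\xi^{k-1}F\big).
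\end{equation}

Since $\delta_L\Pi_\pt=\partial_y\eta$, we have $[\delta_L,\partial_t]=-\dot\eta\,\partial_t$. So $\delta_L-\eta\partial_t$ commutes with $\partial_t$. Moreover
\[(\delta_L-\eta\partial_t)(\Pi_\pt^{-1}M_k)=\Pi_\pt^{-1}\delta_LM_k-\partial_t(\eta\,\Pi_\pt^{-1}M_k).\]
Substitute this into \eqref{eq:W}. The last term cancels the contribution of $\eta$ in \eqref{eq:dM}, and we obtain
\[(\delta_L-\eta\partial_t)\EE(W^\gamma F)=\EE\Big(\Big(\cL\big[\{\partial P_{L\gamma}\,\xi^k\}\big]-\partial_t\cL\big[\{P_{L\pt}\partial P_\gamma\}\xi^k\big]\Big)F\Big).\]

By Lemma \ref{lem:sing} and \eqref{eq:L}, the operator on the right is
\[\no{(b,\gamma)(T+\hbar\dot r)+W^{\gamma'}+c'-\partial_t\big(\Phi^bW^\gamma+\hbar(b,\gamma)r+ctW^\gamma\big)}.\]
The two terms in $\dot r$ cancel. This cancellation depends on the coefficient $2$ in Proposition \ref{prop:P}, which came from $c_2(D)=24\,\pt$. We are left with
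\[\delta_L\EE(W^\gamma F)=\EE\big(\no{(b,\gamma)T+W^{\gamma'}+c'-cW^\gamma-W^bW^\gamma-\tP^b\partial_tW^\gamma}\,F\big).\]

Both sides are linear in $L$, so we may take $L=L_b$. For this choice
\[c=-(\tau,b),\qquad\gamma'=(\tau,\gamma)b-(b,\gamma)\tau,\qquad c'=\tfrac12(b,\gamma)(\tau,\tau)-(\tau,b)(\tau,\gamma).\]
The operator becomes
\[\no{(b,\gamma)\big(T-W^\tau+\tfrac12(\tau,\tau)\big)-\tW^b\tW^\gamma-\tP^b\partial_tW^\gamma}.\]
By Lemma \ref{lem:red}, Theorem \ref{thm:hae} follows.\qed

\section{The cases of $\PP^3$ and of del Pezzo surfaces}\label{sec:ex}

\subsection{Quasimodularity for $\PP^3$}
Put $\varpi_a=-y\Pi_a$, so that $\varpi_\pt=\varpi$ and $\varpi_h=4\sigma\varpi$. The class $1$ lies in $\mathcal B$ and is isotropic for the pairing \eqref{eq:pair}. Hence the covector $\Pi$ is isotropic, which gives $\varpi_1=2\sigma^2\varpi$. Solving \eqref{eq:ode} with $h^{\star4}=1$, we find
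\begin{equation}\label{eq:IP3}
I_a=y\Big(4q(4\theta+1)(4\theta+2)-\frac{\theta^2}4\Big)\varpi_a+\frac{\theta\varpi_a}4h+\frac{\theta\varpi_a}yh^2+\frac{(1+4\theta)\varpi_a}{y^2}h^3.
\end{equation}

We have $Y=(j_2+64)/(j_2-64)$ and $\theta=Y\varpi^{-1}\partial_\sigma$. So $\cR\subset\cM[y,\sigma]$. An element of $\cM[y,\sigma,G]$ that is a Laurent series in $q$ lies in $\cM[G]$, because $y=q^{-1/4}$ and $\sigma=\log q+\cdots$. This gives the membership statements of Theorem \ref{thm:P3}.

The derivation $\partial_h$ kills $y$ and $\varpi$. It therefore kills $j_2$, which is algebraic over $\Q(y)$. Moreover
\[\partial_h\theta\varpi=\theta\varpi_h-4\sigma\theta\varpi=4Y.\]
Since $\theta\varpi=Y\partial_\sigma\log\varpi$ differs from $YE_2/6$ by a meromorphic modular form, we get $\partial_hE_2=24$.

\subsection{Genus one invariants of $\PP^3$ relative to a quartic}
The relation \eqref{eq:pair} for $a=c=\pt$ shows that the $H^0$ component of $I_\pt$ is
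\[y\varpi\big(2q(1+4B)^2-B^2/8\big).\]
Then (d) gives the stated formula for $\theta G$.

By Step 2 of Proposition \ref{prop:der}, $\varpi$ is a power series in $\sqrt{1-256q}$ whose first two coefficients are nonzero. So $B$ has a simple pole in this coordinate. In $\varpi^{-2}\theta G$, the coefficient of $B^3$ is $-(1-256q)/4$, and the coefficient of $B^2$ tends to $1/4$. Thus $G$ has a logarithmic singularity at $q=1/256$. Elements of $\cM$ are meromorphic in $\sqrt{1-256q}$, so $G$ is transcendental over $\cM$.

Put $\hat h=h-4\sigma\,\pt$. Using $\partial_yG=2\kappa(\pt,\pt)$, the coefficient of $\hbar$ in \eqref{eq:Phi} is
\[\Phi_1^h=\big(C_1(f_h)-4\sigma C_1(f_\pt)\big)-\frac{\kappa(\hat h,\pt)}{\Pi_\pt}+2G\,\partial_t\sigma.\]
The genus one recursion relation gives
\[C_1(f_a)=-\frac1{24}\Big(\int_Xc_2(X)I_a+\operatorname{tr}(\partial_yI_a\star)\Big)=\frac{\theta^2\varpi_a}{24}-\frac{\theta\varpi_a}{16}.\]
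By \eqref{eq:IP3},
\[I_{\hat h}=y(64qY-B/Y)+Yh+4Yh^2/y+16Yh^3/y^2.\]
The three summands of $\Phi_1^h$ are therefore
\[\frac{Y(Y^2-4)}{12}+\frac{YB}6,\qquad-2YB,\qquad\frac{8GY}{\varpi^2}.\]
This completes the proof of Theorem \ref{thm:P3}.\qed

\begin{rmk}
The anomaly equation can be tested on lines. In genus zero and degree one, classical counts give
\[N((4,h))=80,\qquad N((1,h),(3,h))=104,\qquad N((2,h),(2,h))=136,\]
and $N((m,1),(4-m,\pt))=2,6,18$ for $m=1,2,3$. The symmetry of Section \ref{sec:sym} then gives $N((m,v),(4-m,v))=-6(v,v)$ for primitive $v$.

For $g=1$ and $b=\gamma=h$, the coefficient of $e^{4t}$ on the right side of the equation is
\[-2176-1168-2864+\frac{3200}3=-\frac{15424}3.\]
Applying $\partial_h\partial_t$ to the formula for $\Phi_1^h$ gives the same number.
\end{rmk}

\subsection{Del Pezzo surfaces}
We prove Corollary \ref{cor:dP}. A smooth fibre of $D\to\PP^1$ is an anticanonical curve of $\Sigma$, and by deformation invariance we may take it to be $E$. The insertion $\omega$ confines a curve of degree zero over $\PP^1$ to the corresponding copy of $\Sigma$. The normal direction contributes the obstruction $H^1(\mathcal O_C)$, whose Euler class is $(-1)^g\lambda_g$. This gives \eqref{eq:dP}.

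Choose the lift of $\pt$ to be divisible by $\omega$. After the specialization of $Q$, the series $Sf_\pt$ and $Sf_\omega$ are divisible by $\omega$. Since $\omega^2=0$, every block with two or more such entries vanishes. Put $\mathsf T=\EE(P_\pt)$, $\mathsf T'=\EE(P_\omega)$ and $\Phi=\sum_g\hbar^g\Phi_g$. Then \eqref{eq:Phi} gives the finite generation statement and says that
\begin{equation}\label{eq:param}
\Phi(\mathsf T)=\mathsf T'.
\end{equation}

The vectors $I_\pt$ and $I_\omega$ form a frame of the rank two bundle $\mathcal B\cap\omega H^{\rm ev}(X)$. The monodromy at $y=\infty$ is a nontrivial unipotent element fixing $\pt$. The regularized quantum period of $\Sigma$ comes from a Laurent polynomial in two variables with nonnegative coefficients. In degree at least $3$ see \cite[\S3]{Prz}. In degrees $2$ and $1$ one takes $(1+x_1+x_2)^4/(x_1x_2)-12$ and $(1+x_1+x_2)^6/(x_1x_2^2)-60$.

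In two variables, the singular part in Step 2 of Proposition \ref{prop:der} is a nonzero multiple of $\mathsf v'(y)\log(y-y_0)$, and $\mathsf v\sim C(\log y)^2$. So the monodromy moves the line $\C\,\pt$, and its Zariski closure contains $SL_2$. Step 3 then provides derivations $\delta_L$ for all $L\in\mathfrak{sl}_2$, and hence $\partial_\omega$.

Take $L\pt=\omega+c\,\pt$ and $L\omega=c'\pt-c\,\omega$. Adjoin $t$ and $\Phi_0$ as indeterminates, with $\delta_Lt=\eta=\Phi_0+ct$ and $\delta_L\Phi_0=c't-c\Phi_0$. Then $\delta_L\mathsf T=\mathsf T'+c\mathsf T$ and $\delta_L\mathsf T'=c'\mathsf T-c\mathsf T'$. As before, $\delta_L-\eta\partial_t$ commutes with $\partial_t$. Differentiating \eqref{eq:param} gives
\[(\delta_L-\eta\partial_t)\Phi=c't-c\Phi-(\Phi+ct)\partial_t\Phi.\]
With $\tP=\Phi-\Phi_0$, this reads $\delta_L\tP=-\tP(c+\partial_t\Phi)$. For $L=L_\omega$ we have $c=-\partial_t\Phi_0$. Hence $\partial_\omega\tP=-\tP\,\partial_t\tP$.\qed

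\begin{rmk}
Let $\Sigma=\PP^2$, with our Novikov variable set to $1$. In the notation of \cite{BFGW}, we have $q=-y^{-3}$, $Q=-e^{3t}$, $\Phi_g=3(-1)^{g-1}F_{g,1}^{\PP^2/E}$ for $g\geq1$, and $\partial_\omega=3XI_{11}^{-2}\,\partial/\partial S$. These substitutions turn Corollary \ref{cor:dP} into their equation for $n=1$.
\end{rmk}

\begin{thebibliography}{GGRT}
\bibitem[ABK]{ABK} M. Aganagic, V. Bouchard, A. Klemm, \emph{Topological strings and (almost) modular forms}, Comm. Math. Phys. 277 (2008).
\bibitem[BFGW]{BFGW} P. Bousseau, H. Fan, S. Guo, L. Wu, \emph{Holomorphic anomaly equation for $(\PP^2,E)$ and the Nekrasov--Shatashvili limit of local $\PP^2$}, Forum Math. Pi 9 (2021); arXiv:2001.05347.
\bibitem[Br]{Br} A. Brini, \emph{Conifold gap and all-genus mirror symmetry for local $\PP^2$}, arXiv:2509.19298.
\bibitem[BS]{BS} A. Brini, Y. Schuler, \emph{Refined Gromov--Witten invariants}, arXiv:2410.00118.
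\bibitem[CCGK]{CCGK} T. Coates, A. Corti, S. Galkin, A. Kasprzyk, \emph{Quantum periods for 3-dimensional Fano manifolds}, Geom. Topol. 20 (2016); arXiv:1303.3288.
\bibitem[DDF]{DDF} E. Del Giudice, P. Di Vecchia, S. Fubini, \emph{General properties of the dual resonance model}, Ann. Physics 70 (1972).
\bibitem[FGZ]{FGZ} J. Fu, S. Guo, Q. Zhang, \emph{The inverse local-relative correspondence and the Nekrasov--Shatashvili vanishing blowup equation}, arXiv:2610.39127.
\bibitem[Ga]{Gal} S. Galkin, \emph{The conifold point}, arXiv:1404.7388.
\bibitem[GGR]{GGR} M. van Garrel, T. Graber, H. Ruddat, \emph{Local Gromov--Witten invariants are log invariants}, Adv. Math. 350 (2019).
\bibitem[Gi1]{Giv1} A. Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001).
\bibitem[Gi2]{Giv2} A. Givental, \emph{$A_{n-1}$ singularities and $n$KdV hierarchies}, Mosc. Math. J. 3 (2003).
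\bibitem[GGRT]{GGRT} P. Goddard, J. Goldstone, C. Rebbi, C. Thorn, \emph{Quantum dynamics of a massless relativistic string}, Nuclear Phys. B 56 (1973).
\bibitem[KL]{KL} Y.-H. Kiem, J. Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. 26 (2013).
\bibitem[KM]{KM} M. Kontsevich, Yu. Manin, \emph{Relations between the correlators of the topological sigma-model coupled to gravity}, Comm. Math. Phys. 196 (1998).
\bibitem[LiJ]{JLi} J. Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. 60 (2002).
\bibitem[LiX]{XLi} X. Li, \emph{Completed cycle transfer and the conifold gap for $(\PP^2,E)$}, arXiv:2610.00179.
\bibitem[LQW]{LQW} W.-P. Li, Z. Qin, W. Wang, \emph{Hilbert schemes and $\mathcal W$ algebras}, Int. Math. Res. Not. (2002).
\bibitem[LY]{LY} B. Lian, S.-T. Yau, \emph{Arithmetic properties of mirror map and quantum coupling}, Comm. Math. Phys. 176 (1996).
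\bibitem[MP]{MP} D. Maulik, R. Pandharipande, \emph{A topological view of Gromov--Witten theory}, Topology 45 (2006).
\bibitem[MPT]{MPT} D. Maulik, R. Pandharipande, R. Thomas, \emph{Curves on K3 surfaces and modular forms}, J. Topol. 3 (2010).
\bibitem[Mi]{Mil} T. Milanov, \emph{The Eynard--Orantin recursion for the total ancestor potential}, Duke Math. J. 163 (2014).
\bibitem[Ob]{Ob} G. Oberdieck, \emph{A Lie algebra action on the Chow ring of the Hilbert scheme of points of a K3 surface}, Comment. Math. Helv. 96 (2021).
\bibitem[OP1]{OP1} A. Okounkov, R. Pandharipande, \emph{The equivariant Gromov--Witten theory of $\PP^1$}, Ann. of Math. 163 (2006).
\bibitem[OP2]{OP2} A. Okounkov, R. Pandharipande, \emph{Virasoro constraints for target curves}, Invent. Math. 163 (2006).
\bibitem[Pr]{Prz} V. Przyjalkowski, \emph{Calabi--Yau compactifications of toric Landau--Ginzburg models for smooth Fano threefolds}, Sb. Math. 208 (2017); arXiv:1609.09740.
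\bibitem[Yo]{You} F. You, \emph{The proper Landau--Ginzburg potential, intrinsic mirror symmetry and the relative mirror map}, arXiv:2209.15371.
\end{thebibliography}

\end{document}
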